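\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\def\p{\partial}
\def\cH{\mathcal H}
\def\cV{\mathcal V}
\def\cI{\mathcal I}
\def\bT{\mathbb T}
\def\fn{\mathfrak n}
\def\fc{\mathfrak c}

\begin{document}

\begin{abstract}
We prove a decomposition theorem of Beauville--Bogomolov type for HKT manifolds. A compact HKT manifold has exact Lee form and amenable Obata holonomy if and only if a finite cover of it is a twist of the product of a simply connected hyperK\"ahler orbifold and an abelian hypercomplex nilmanifold. In this case the Obata connection is complete and the fundamental group is virtually nilpotent, and the manifold is hyperK\"ahler if its Euler number is not zero.
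\end{abstract}

\title[A decomposition theorem for HKT manifolds]
{A decomposition theorem for HKT manifolds with holonomy in $SL(n,\mathbb H)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

A hyperhermitian manifold is HKT if its structure is parallel for a connection whose torsion is a three form. The trace of this three form is the Lee form, and the metric is balanced if the Lee form is zero. Ivanov and Petkov \cite{IP} proved that the Lee form is exact precisely when the Obata connection has holonomy in $SL(n,\mathbb H)$. By Verbitsky \cite{V5}, for compact HKT manifolds this is also equivalent to the holomorphic triviality of the canonical bundle.

These manifolds are the HKT counterpart of compact K\"ahler manifolds with trivial canonical bundle. They have a Hodge theory \cite{V3} and satisfy the $\p\p_J$-lemma, which in fact characterizes them \cite{GLV,FG}. The quaternionic Calabi conjecture \cite{AV,V08} predicts that they carry balanced metrics. It has been proved on hyperK\"ahler manifolds \cite{DS}, and continuous solutions exist when the Obata connection is flat \cite{GTV}.

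In the K\"ahler case the Beauville--Bogomolov theorem \cite{Be} describes the manifolds themselves, up to a finite cover. For HKT manifolds the closest results known to us assume homogeneity. An invariant HKT structure on a nilmanifold has abelian hypercomplex structure and is balanced \cite{DF,BDV}, and invariant structures on solvmanifolds are treated in \cite{GT}. Inhomogeneous examples come from the twist construction of Joyce \cite{J} and Swann \cite{S}.

The purpose of this paper is to show that, when the holonomy is amenable, the twist construction gives everything. By Theorem~\ref{main} below, a compact HKT manifold with amenable Obata holonomy has exact Lee form if and only if it is finitely covered by a twist of a hyperK\"ahler orbifold times a nilmanifold. No symmetry or fibration is assumed. Amenability covers all solvable groups, all compact groups and their extensions, and it is also necessary for the conclusion. The holonomy then turns out to be much smaller than $SL(n,\mathbb H)$: up to finite index it is block triangular with diagonal blocks in $Sp(n_1)\times\dots\times Sp(n_r)$.

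The proof does not use a Monge--Amp\`ere equation. We construct from Hodge theory a metric connection with triangular torsion, and then integrate its structure equations. We borrow the gauge fixing of Goldman and Millson \cite{GM}, the use of the top power of the identity map as in the radiance obstruction of Goldman and Hirsch \cite{GH}, and the splitting argument of Cheeger and Gromoll \cite{CG}.

\begin{rmrk}
The statement one would like is that \emph{every} compact HKT manifold with exact Lee form is finitely covered by a twist. We have neither proved nor disproved it. By Corollary~\ref{tits}, the Obata holonomy of a counterexample would contain a non-abelian free group. We know of no compact HKT manifold with exact Lee form and such holonomy.
\end{rmrk}

\section{HKT manifolds, twists and amenable holonomy}

Let $(M,I,J,K)$ be a connected hypercomplex manifold of dimension $4n$. We write $\nabla$ for the Obata connection \cite{Ob}, the torsion-free connection preserving $I,J,K$, and $Hol(\nabla)$ for its holonomy group. Put $E=T^{1,0}_IM$, $\Lambda^p=\Lambda^pE^*$ and $jZ=J\bar Z$. The letters $Z,W$ denote vectors in $E$. The twistor construction \cite{Sa} makes $M$ and $I,J,K$ real analytic, so $\nabla$ is real analytic too.

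\subsection{HKT manifolds and the Lee form}
A hyperhermitian metric $g$ defines $\Omega\in\Lambda^2$ by $\Omega(Z,W)=g(JZ,W)$, and $\Omega(Z,jZ)>0$ for $Z\ne0$. The metric is HKT if and only if $\p\Omega=0$ \cite{GP}. An HKT metric is balanced if and only if $\nabla\Omega^n=0$ \cite{V08}. We use the theorem of \cite{IP} in this form: \emph{the Lee form is exact if and only if $Hol(\nabla)\subset SL(n,\mathbb H)$, that is, if and only if some positive function multiple $\Theta$ of $\Omega^n$ is $\nabla$-parallel.}

\subsection{Instantons and twists}
Call a 2-form \emph{invariant} if it has type $(1,1)$ for $I$, $J$ and $K$. Equivalently, it vanishes on $E\times E$ and on $\bar E\times\bar E$, and its value on $(Z,JW)$ is symmetric in $Z,W$. An \emph{instanton} is a bundle with a connection whose curvature is invariant. The Obata connection is an instanton, see e.g.\ \cite{So}.

Let $D$ be a connection preserving an almost hypercomplex structure, and suppose that its torsion $\tau$ is invariant. Define a real tensor $A$ by
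\begin{equation}\label{Atau}
A_{JW}Z=\tau(Z,JW)^{1,0},\qquad A_ZW=J\big(\tau(Z,JW)^{0,1}\big).
\end{equation}
Each $A_X$ commutes with $I,J,K$, and $\tau(X,Y)=A_YX-A_XY$. So the structure is integrable and $\nabla=D+A$. Moreover,
\begin{equation}\label{sym}
A_ZW=A_WZ,\qquad A_{JZ}W=A_{JW}Z .
\end{equation}
Conversely, if $D$ preserves a hypercomplex structure and $A=\nabla-D$ satisfies \eqref{sym}, then $\tau$ is invariant and \eqref{Atau} holds.

Now take the following data.
\begin{itemize}
\item A compact hyperK\"ahler orbifold $B$, simply connected as an orbifold.
\item A simply connected nilpotent Lie group $N$ with a lattice $\Gamma$, and an \emph{abelian} hypercomplex structure on its Lie algebra $\fn$. This means that the bracket is an invariant 2-form. Let $C$ be the centre of $N$, $\fc$ its Lie algebra, and $\bT=C/(C\cap\Gamma)$.
\item A principal $\bT$-orbibundle $P\to B$ with smooth total space and an instanton connection.
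\end{itemize}
Either $B$ or $N$ may be a point. The \emph{twist} of $B\times(\Gamma\backslash N)$ is the compact manifold
$$\big(P\times(\Gamma\backslash N)\big)/\bT,\qquad (q,\Gamma x)\sim(qz,\Gamma z^{-1}x).$$
Its tangent bundle is $\cH\oplus\fn$, where $\cH$ is the horizontal lift of $TB$ and $\fn$ is spanned by the left invariant fields. Both summands carry $I,J,K$. The next fact is essentially contained in \cite{J,S,BDV}.

\begin{prop}\label{model}
A twist is hypercomplex and carries a balanced HKT metric. Its Obata connection preserves a flag of quaternionic subbundles and a hyperhermitian metric on each successive quotient.
\end{prop}
\begin{proof}
Let $g$ be the sum of the metric of $B$ and a hyperhermitian inner product on $\fn$. Let $D$ be the sum of the lifted Levi-Civita connection and the trivial connection on $\fn$. The torsion $\tau$ of $D$ is the curvature of $P$ on $\cH\times\cH$, zero on $\cH\times\fn$, and minus the bracket on $\fn\times\fn$. So $\tau$ is invariant and $\nabla=D+A$ is given by \eqref{Atau}.

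Since $[IX,Y]=-[X,IY]$ in $\fn$, and likewise for $J$, the terms of the upper central series are quaternionic. Together with the whole tangent bundle they form a $D$-parallel flag. Each $\tau(X,\cdot)$, and hence each $A_X$, maps every term of the flag into the next smaller one. Thus $\nabla$ preserves the flag, agrees with $D$ on the quotients, and $\nabla\Omega^n=0$. Finally, $D\Omega=0$ and \eqref{sym} give $\p\Omega=0$.
\end{proof}

\subsection{Amenable holonomy}
We call $Hol(\nabla)$ \emph{amenable} if its Zariski closure in $GL(4n,\mathbb R)$ is an amenable Lie group, that is, if the Levi factor of its Lie algebra is compact. Our main result is the following

\begin{thrm}\label{main}
For a compact connected HKT manifold $M$ the following conditions are equivalent:
\begin{itemize}
\item[a)] The Lee form is exact and $Hol(\nabla)$ is amenable.
\item[b)] A subgroup of finite index in $Hol(\nabla)$ preserves a flag of quaternionic subspaces and a hyperhermitian inner product on each successive quotient.
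\item[c)] A finite cover of $M$ is isomorphic, as a hypercomplex manifold, to a twist of $B\times(\Gamma\backslash N)$, where $B$ is a compact simply connected hyperK\"ahler orbifold and $\Gamma\backslash N$ is a nilmanifold with an abelian hypercomplex structure.
\end{itemize}
\end{thrm}

A real linear group without non-abelian free subgroups is virtually solvable \cite{T}. Together with \cite{IP,V5} this gives

\begin{cor}\label{tits}
A compact connected HKT manifold with holomorphically trivial canonical bundle is finitely covered by a twist, unless its Obata holonomy contains a non-abelian free group.
\end{cor}

\section{Proof of the main result}

Throughout this section $M$ is compact, $\Omega$ is an HKT form and the Lee form is exact. For $\varphi\in\Lambda^{2n}$ we write $\int\varphi$ for $\int_M\varphi\wedge\bar\Theta$.

\subsection{Hodge theory}
Let $(V,D)$ be a complex instanton, $Z_a$ a local frame of $E$ and $e^a$ the dual frame. On $\Lambda^p\otimes V$, with $\nabla$ acting on the first factor, put
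\begin{equation}\label{dd}
\p=\sum e^a\wedge D_{Z_a},\qquad \p_J=-\sum e^a\wedge D_{JZ_a}.
\end{equation}
The instanton condition is equivalent to $\p^2=\p_J^2=\p\p_J+\p_J\p=0$. A form annihilated by both operators is called \emph{biclosed}. On 1-forms this is an overdetermined elliptic system, so biclosed 1-forms are real analytic whenever $D$ is.

For $\varphi\in\Lambda^1$ let $\varphi^\dagger(Z)=-\overline{\varphi(jZ)}$, and extend $\dagger$ multiplicatively and antilinearly. If $V$ is unitary and $x$ has values in $V$, then $x^\dagger$ has values in $V^*$, and the values are contracted in $x\wedge y^\dagger$. We have
$$(\p x)^\dagger=\p_Jx^\dagger,\qquad (\p_Jx)^\dagger=-\p x^\dagger,\qquad \Omega^\dagger=\Omega .$$
In particular $\Omega$ is biclosed. By the Stokes formula, $\int\p\varphi=\int\p_J\varphi=0$. In a basis with $\Omega=\sum e^{2a-1}\wedge e^{2a}$ and $e^{2a}=(e^{2a-1})^\dagger$ one checks that
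\begin{equation}\label{HR}
x\wedge x^\dagger\wedge\Omega^{n-1}=\frac{|x|^2}{n}\,\Omega^n,\qquad
\beta\wedge\beta^\dagger\wedge\Omega^{n-2}=-\frac{|\beta|^2}{n(n-1)}\,\Omega^n
\end{equation}
for 1-forms $x$ and, if $n\ge2$, for 2-forms $\beta$ with $\beta\wedge\Omega^{n-1}=0$.

The first lemma is a version with coefficients of the $\p\p_J$-lemma of \cite{V3,GLV}.

\begin{lemma}\label{hodge}
Let $V$ be a unitary instanton.
\begin{itemize}
\item[i)] A section $v$ with $\p\p_Jv=0$ is parallel.
\item[ii)] A $\p$-exact and $\p_J$-closed 2-form $\beta$ equals $\p\p_Jv$ for some $v$.
\item[iii)] A $\p$-closed 1-form $y$ equals $x+\p w$ with $x$ biclosed.
\end{itemize}
\end{lemma}
\begin{proof}
Integration by parts gives
$$\int(\p\p_Jv)\,w^\dagger\wedge\Omega^{n-1}=-\int\p_Jv\wedge(\p_Jw)^\dagger\wedge\Omega^{n-1}=-\int\p v\wedge(\p w)^\dagger\wedge\Omega^{n-1}.$$
So the elliptic operator $v\mapsto\p\p_Jv\wedge\Omega^{n-1}/\Theta$ is self-adjoint, and its kernel consists of the parallel sections. This proves i).

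In ii), $\beta\wedge\Omega^{n-1}/\Theta$ is orthogonal to this kernel. Hence there is $v$ such that $\beta_0=\beta-\p\p_Jv$ satisfies $\beta_0\wedge\Omega^{n-1}=0$. If $n=1$ we are done. Otherwise $\int\beta_0\wedge\beta_0^\dagger\wedge\Omega^{n-2}=0$, because $\beta_0$ is $\p$-exact and $\beta_0^\dagger$ is $\p$-closed. So $\beta_0=0$ by \eqref{HR}.

For iii), apply ii) to $(\p_Jy)^\dagger$ to obtain $\p_Jy=\p_J\p w$.
\end{proof}

We also need a degenerate form of \eqref{HR}. Let $F\subset E$ be a $j$-invariant subbundle of rank $2f>0$ and corank $2q$, and let $\cI$ be the ideal of forms whose restriction to $F$ is zero. Let $\Omega'$ be a biclosed semipositive section of $\Lambda^2(E/F)^*$ which is positive on a dense open set. If $q=0$ we put $\Omega'^{\,0}=1$. For 1-forms with values in a unitary instanton let
$$\langle x,y\rangle_F=\int x\wedge y^\dagger\wedge\Omega'^{\,q}\wedge\Omega^{f-1}.$$
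Since $\cI\wedge\Omega'^{\,q}=0$, this depends only on the restrictions to $F$, and $\langle x,x\rangle_F=0$ implies $x|_F=0$.

\begin{lemma}\label{deg}
In this situation:
\begin{itemize}
\item[i)] If $\p_Jy\in\cI$, then $\langle\p w,y\rangle_F=0$ for every section $w$.
\item[ii)] If $\p\p_Jv\in\cI$, then $\p_Jv|_F=0$.
\item[iii)] If a 2-form $\beta\in\cI$ is $\p$-exact and $\p_J$-closed, then $\beta(Z,\cdot)=0$ for all $Z\in F$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts i) and ii) follow by integrating by parts in $\langle\p w,y\rangle_F$ and $\langle\p_Jv,\p_Jv\rangle_F$. In iii) we may assume $q\geq1$, and the Stokes formula gives $\int\beta\wedge\beta^\dagger\wedge\Omega'^{\,q-1}\wedge\Omega^{f-1}=0$. At a point where $\Omega'$ is positive, write $\beta=\sum\varphi_\mu\wedge\psi_\mu$, where $\psi_\mu$ is an $\Omega'$-unitary basis of $(E/F)^*$. The integrand there is
$$-\frac1q\sum\varphi_\mu\wedge\varphi_\mu^\dagger\wedge\Omega'^{\,q}\wedge\Omega^{f-1}.$$
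It is non-positive, so all $\varphi_\mu|_F$ vanish. The claim follows by continuity.
\end{proof}

\subsection{A splitting of the parallel flag}
The next proposition is the key step.

\begin{prop}\label{split}
Let $E=F_0\supset F_1\supset\dots\supset F_r=0$ be a parallel flag of $j$-invariant subbundles. Suppose that $\nabla$ preserves a conformal class of hyperhermitian metrics on each $L_k=F_{k-1}/F_k$. Then each class contains a parallel metric. Moreover, there are biclosed forms $x_k\in\Lambda^1\otimes L_k$ which commute with $j$ and whose restriction to $F_{k-1}$ is the projection $p_k:F_{k-1}\to L_k$.
\end{prop}
\begin{proof}
\emph{Step 1. Unitary connections.} Choose a metric in the class on $L_k$. Then $\nabla=D^0+a_k$, where $D^0$ preserves the metric and $j$, and $a_k$ is a real 1-form. Put $\alpha_k=a_k|_E$. The form $da_k$ is the self-adjoint part of the curvature, so it is invariant. This means that $\p\alpha_k=0$ and $(\p_J\alpha_k)^\dagger=\p_J\alpha_k$.

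By Lemma~\ref{hodge}, $\p_J\alpha_k=\p_J\p w$ for a function $w$. Applying $\dagger$, we see that $w$ may be replaced by its real part. After rescaling the metric, $\alpha_k$ is therefore biclosed. Then $D=D^0+\alpha_k-\bar\alpha_k$ is a real analytic unitary instanton, and
\begin{equation}\label{twi}
\p^D=\p^\nabla,\qquad \p_J^D=\p_J^\nabla-2\alpha_k^\dagger\wedge\ .
\end{equation}
Until Step 5, $\p$ and $\p_J$ on $L_k$ refer to $D$.

\emph{Step 2. A gauge.} The identity $\kappa\in\Lambda^1\otimes E$ is $\nabla$-parallel. Let $L_0$ be the trivial line bundle. The operator $(u,s)\mapsto(\p u,\p^\nabla s+\kappa\wedge u)$ on forms with values in $L_0\oplus E$ has square zero. A smooth splitting $E\cong\bigoplus_{k\ge1}L_k$ of the flag writes it as $\p+S$. Here $S$ has entries $S_{ki}\in\Lambda^1\otimes{\rm Hom}(L_i,L_k)$ for $0\le i<k$, and
$$\p S_{ki}=-\sum_{i<l<k}S_{kl}\wedge S_{li}.$$

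Suppose that the entries with $k-i<d$ are $\p_J$-closed, and let $k-i=d$. By Lemma~\ref{hodge} ii) and iii), $S_{ki}=x_{ki}+\p_Jv_{ki}+\p w_{ki}$ with $x_{ki}$ biclosed. Conjugation by $1-(w_{ki})_{k-i=d}$ removes the terms $\p w_{ki}$ and does not change the entries with $k-i<d$. By induction we can make all entries $\p_J$-closed.

The total conjugation amounts to a new splitting of $E$ and a section $w$ of $E$. In this splitting the column $y=(y_k)$, $y_k=S_{k0}$, satisfies
\begin{equation}\label{y}
y=\kappa+\p^\nabla w,\qquad y_k=x_k+\p_Jv_k,\quad x_k\ \text{biclosed}.
\end{equation}
Since $\Theta$ is parallel, $\Theta(y,\dots,y)-\Theta(\kappa,\dots,\kappa)$ is $\p$-exact. Thus $\int(\det y)\,\Theta=\int\Theta\neq0$, and $y:E\to E$ is invertible at some point.

\emph{Step 3. We show by induction on $k$ that $x_k=y_k$ on $F_{k-1}$, and that $x_k$ and $\alpha_k$ vanish on $F_k$.} Assume this for all $l<k$ and put $F=F_{k-1}$. Then $(y_l)_{l<k}$ and $(x_l)_{l<k}$ are block triangular maps $E/F\to\bigoplus_{1\le l<k}L_l$ with the same diagonal blocks. These blocks are real analytic, and invertible at one point by Step 2. So they are invertible on a dense open set, and Lemma~\ref{deg} applies with $\Omega'=\sum_{l<k}x_l\wedge x_l^\dagger$.

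The form $\p\p_Jv_k=\p y_k=-\sum_{1\le l<k}S_{kl}\wedge y_l$ lies in $\cI$. Lemma~\ref{deg} iii) gives $S_{kl}|_F=0$ for $1\le l<k$, and Lemma~\ref{deg} ii) gives $\p_Jv_k|_F=0$. By \eqref{y},
\begin{equation}\label{onF}
x_k=y_k=p_k+\p w_k\quad\text{on }F.
\end{equation}

Let $\varepsilon$ be the (2,0)-form of the metric of $L_k$, let $2m$ be the rank of $L_k$, and write $\alpha=\alpha_k$. Since $\kappa$ and the flag are parallel, $\p^\nabla\kappa_k$ and $\p_J^\nabla\kappa_k$ lie in $\cI$. Also $\nabla\varepsilon=-2a_k\otimes\varepsilon$. Hence $\Psi=(\kappa_k^*\varepsilon)^m\wedge\Omega'^{\,q}$ satisfies
$$\p\Psi=-2m\,\alpha\wedge\Psi,\qquad\p_J\Psi=-2m\,\alpha^\dagger\wedge\Psi,\qquad\p\p_J\Psi=4m^2\,\alpha\wedge\alpha^\dagger\wedge\Psi .$$
The form $\Psi$ is a non-negative form of top degree on $E/F_k$, positive on a dense set. If $F_k=0$, there is nothing left to prove. Otherwise, integrating the last identity against $\Omega^{f-m-1}$ gives $\alpha|_{F_k}=0$. So $\Psi$ is biclosed. By \eqref{onF}, $x_k=\p w_k$ on $F_k$, and therefore
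$$\int x_k\wedge x_k^\dagger\wedge\Psi\wedge\Omega^{f-m-1}=\int\p w_k\wedge x_k^\dagger\wedge\Psi\wedge\Omega^{f-m-1}=0 .$$
Thus $x_k|_{F_k}=0$.

\emph{Step 4. If $\alpha_k$ vanishes on $F=F_{k-1}$, then $x_k|_F=p_k$ and $\alpha_k=0$.} In this case $\p_J\kappa_k\in\cI$ by \eqref{twi}. Lemma~\ref{deg} i) gives $\langle\p w_k,x_k-\kappa_k\rangle_F=0$, so $x_k|_F=p_k$ by \eqref{onF}.

If $k=1$, then $F=E$ and we are done. Otherwise consider $\sigma=x_k^*\varepsilon$. From $D\varepsilon=-2(\alpha-\bar\alpha)\otimes\varepsilon$ we obtain
$$\p\sigma=-2\alpha\wedge\sigma,\qquad\p_J\sigma=2\alpha^\dagger\wedge\sigma,\qquad\p\p_J\sigma=-4\alpha\wedge\alpha^\dagger\wedge\sigma .$$
Hence $\int\alpha\wedge\alpha^\dagger\wedge\Omega'^{\,q-1}\wedge\sigma\wedge\Omega^{f-1}=0$. Here $\alpha\wedge\alpha^\dagger\wedge\Omega'^{\,q-1}$ is a non-negative form of top degree on $E/F$, and $\sigma|_F=p_k^*\varepsilon$ is semipositive and nowhere zero. So $\alpha=0$.

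\emph{Step 5. Conclusion.} The metrics on the $L_k$ define a volume density on $M$. Comparing it with the parallel one gives $\sum_k({\rm rank}\,L_k)\,\alpha_k=\p u$ for a real function $u$. The left side is biclosed, so it is zero by Lemma~\ref{hodge} i).

Suppose that $k$ is the largest index with $\alpha_k\ne0$. By Step 3, the forms $\alpha_l$ with $l<k$ vanish on $F_{k-1}$. Hence so does $\alpha_k$, which contradicts Step 4. Thus all $\alpha_k$ are zero, the metrics are parallel, $D=\nabla$ on each $L_k$, and $x_k|_{F_{k-1}}=p_k$. Finally, $j$ is parallel, so we may replace $x_k$ by $\frac12(x_k-jx_kj)$.
\end{proof}

\subsection{Curvature and torsion}
Keep the assumptions of Proposition~\ref{split}, and choose the flag so that no $L_k$ has a proper non-zero parallel quaternionic subbundle. From now on we regard $F_k$ and $L_k$ as real bundles. The map $(x_k)$ is an $\mathbb H$-linear isomorphism $TM\cong\bigoplus L_k$. Through it, the metrics and connections of the $L_k$ define a hyperhermitian metric $g$ and a metric connection $D$ on $TM$. Let $\tau=\sum\tau_k$ be the torsion of $D$, with $\tau_k$ taking values in $L_k$, and let $R^k$ be the curvature of $L_k$.

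Each $A_X=\nabla_X-D_X$ maps $F_{k-1}$ into $F_k$, and the biclosedness of the $x_k$ is exactly \eqref{sym}. Consequently $\tau$ is invariant, and
\begin{equation}\label{tri}
A_XY,\ A_YX,\ \tau(X,Y)\in F_k\qquad\text{for }X\in F_{k-1},\ Y\in TM .
\end{equation}
By \eqref{sym}, we may replace $\nabla$ by $D$ on the form indices in \eqref{dd}. So $g$ is HKT, and from now on $\Omega$ is its form. By \eqref{tri}, the volume form of $g$ is $\nabla$-parallel and ${\rm tr}\,DY={\rm tr}\,\nabla Y$ for every vector field $Y$. We can therefore integrate by parts with $D$.

\begin{lemma}\label{curv}
The curvature $R^k$ vanishes unless both arguments lie in $L_k$, and on $L_k$ it is a Ricci-flat algebraic curvature tensor. Either $L_k$ is flat, or $\tau_k=0$ and $L_k$ has no non-zero local parallel sections.
\end{lemma}
\begin{proof}
Write $X_k$ for the $L_k$-component of $X$, and put $L_{<k}=\bigoplus_{i<k}L_i$. By \eqref{tri}, for $X\in F_{k-1}$ the first Bianchi identity reads
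\begin{equation}\label{bi}
R^k(X,Y)Y'_k+R^k(Y,Y')X_k+R^k(Y',X)Y_k=(D_X\tau_k)(Y,Y').
\end{equation}
The right side vanishes if $Y\in F_{k-1}$. Let $Y\in L_k$ and $Y'\perp L_k$. For $X\in F_k$ we get $R^k(Y',X)=0$. For $X\in L_k$, the tensor $g(R^k(X,Y')Y,U)$ with $U\in L_k$ is symmetric in $X,Y$ and skew in $Y,U$, so it vanishes. Thus $R^k$ is supported on $L_k\times L_k$ and $L_{<k}\times L_{<k}$. On $L_k$ it satisfies the algebraic Bianchi identity and has values in $\mathfrak{sp}(L_k)$, so its Ricci tensor is zero.

Let $X\in L_k$ and $Y,Y'\in L_{<k}$. Then \eqref{bi} and the second Bianchi identity give
\begin{equation}\label{kill}
(D_X\tau_k)(Y,Y')=R^k(Y,Y')X,\qquad (D_XR^k)(Y,Y')=R^k(X,\tau_k(Y,Y')).
\end{equation}
It follows that $\sum D^2_{e_a,e_a}\tau_k=0$, where $e_a$ is an orthonormal frame of $L_k$. Pairing with $\tau_k$ and integrating, we find that $\tau_k$ is parallel along $L_k$. By \eqref{kill}, $R^k$ vanishes on $L_{<k}\times L_{<k}$ and $R^k(X,\tau_k(Y,Y'))=0$. By the pair symmetry, the endomorphisms $R^k(X,X')$ annihilate the values of $\tau_k$.

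The second Bianchi identity now gives $D_YR^k=0$ for $Y\perp L_k$. For $X\in L_k$ and $Y\perp L_k$ we have $R^k(X,Y)=0$ and $\tau(X,Y)\perp L_k$. So the Ricci identity shows inductively that $D^pR^k$ vanishes unless all directions lie in $L_k$. As $\tau_k$ is parallel along $L_k$, all the $D^pR^k$ annihilate its values.

By analyticity, these derivatives span the holonomy algebra of $L_k$ \cite[Ch.~II, \S10]{KN}. Thus $\tau_k$ takes values in the subbundle fixed by the restricted holonomy group. This subbundle is parallel and quaternionic, hence equal to $0$ or $L_k$.
\end{proof}

Let $\cV$ be the sum of the flat $L_k$ and $\cH$ the sum of the others. Then $\tau$ and $A$ take values in $\cV$, and the curvature of $D$ vanishes if one argument lies in $\cV$. It follows that $\cV$ is tangent to a Riemannian foliation whose transverse Levi-Civita connection is $D|_\cH$. The local leaf spaces are hyperK\"ahler and have no non-zero parallel vector fields.

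\begin{lemma}\label{tors}
The restriction of $\tau$ to $\cV\times\cV$ is $D$-parallel, and
$$\tau(\cH,\cV)=0,\qquad \tau(\tau(\cH,\cH),\cV)=0 .$$
\end{lemma}
\begin{proof}
We first prove the following claim. \emph{Let $y$ be a section of $\Lambda^1\otimes U$, where $U$ is flat and unitary. Suppose that $\p y$ and $\p_Jy$ are $D$-parallel and vanish when one argument lies in $\cH$. Then $y$ is $D$-parallel and vanishes on $\cH$.}

Let $L_m$ be flat, and assume by descending induction that $y$ is parallel along $F_m\cap\cV$. For a local parallel section $\xi$ of $L_m\otimes\mathbb C$, the Ricci identity and \eqref{tri} give $D^2_{\xi,X}y=D^2_{X,\xi}y$. Hence $D_\xi y$ is biclosed. Let $\xi$ run through a local parallel unitary frame of $L_m^{1,0}$. Then
$$D_\xi y=\p(y(\xi))+\iota_\xi\p y,\qquad D_{J\xi}y=-\p_J(y(\xi))-\iota_\xi\p_Jy .$$
Take the product of each identity with its left side, sum over $\xi$ and integrate. The sums are globally defined, because the transition matrices are constant and unitary. The first term on the right contributes zero by \eqref{HR} and the Stokes formula, since the left side is biclosed. The second contributes zero after integrating by parts along $L_m$, since $\p y$ and $\p_Jy$ are parallel. So $y$ is parallel along $L_m$, and by induction along $\cV$.

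Evaluating $\p y$ and $\p_Jy$ on $\cH\times\cV$ now shows that $y|_\cV$ is also parallel along $\cH$. The part $y|_\cH$ descends to a biclosed, hence harmonic, form on the local leaf spaces. These are Ricci-flat, so $\sum D^2_{e_a,e_a}(y|_\cH)=0$ for an orthonormal frame $e_a$ of $\cH$. After integration we find that $y|_\cH$ is parallel, and so it is zero by Lemma~\ref{curv}. The claim is proved.

Now let $L_k$ be flat and put $\sigma(Z)(W)=\tau_k(Z,JW)$. The invariant form $\tau_k=d^Dx_k$ is closed. This says that $\sigma$ is biclosed as a 1-form with values in $(E^*,\nabla)\otimes L_k$. In terms of $D$,
$$\p\sigma(Z,Z')(W)=\sigma(Z')(A_ZW)-\sigma(Z)(A_{Z'}W),$$
and the same formula holds for $-\p_J\sigma$ with $A_{JZ},A_{JZ'}$ in place of $A_Z,A_{Z'}$.

Let $\sigma_i$ be the form obtained by restricting $W$ to a flat $L_i$. By \eqref{Atau} and \eqref{tri}, $\p\sigma_i$ and $\p_J\sigma_i$ are bilinear expressions in $\sigma_l$ and $\tau_l(\cdot,\cV)$, where $L_l$ is flat and $i<l<k$. We use ascending induction on $k$ and, for fixed $k$, descending induction on $i$. At each stage the claim applies to $\sigma_i$ and shows that it is parallel and vanishes on $\cH$. This proves the first two assertions.

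For $Y,Y'\in\cH$ and $\xi\in\cV$, the first Bianchi identity now gives $(D_\xi\tau)(Y,Y')=\tau(\xi,\tau(Y,Y'))$. Transport $\xi,Y,Y'$ in parallel along the $D$-geodesic in the direction $\xi$. Then $\tau(Y,Y')$ solves a linear equation with the constant nilpotent coefficient $\tau(\xi,\cdot)$. So it is a bounded polynomial, hence constant, and $\tau(\xi,\tau(Y,Y'))=0$.
\end{proof}

By Lemma~\ref{tors}, the local $D$-parallel sections of $\cV$ form a Lie algebra $\fn$ with bracket $-\tau$. It is nilpotent by \eqref{tri}, and its hypercomplex structure is abelian. The form $\tau|_{\cH\times\cH}$ takes values in the centre $\fc$.

\begin{lemma}\label{leaves}
The leaves of $\cV$ are compact, and the image of the fundamental group of each leaf has finite index in $\pi_1(M)$.
\end{lemma}
\begin{proof}
Lift the foliation to the universal cover $\tilde M$. Its leaves are equidistant, so the distance between the leaves through two points is a pseudo-metric $\varrho$. We first show that $\varrho$ is bounded, following \cite{CG,EH}.

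Suppose it is not. Take longer and longer horizontal geodesics realizing $\varrho$, move their midpoints into a compact set, and pass to a limit. We obtain a horizontal geodesic $\gamma$ with $\varrho(\gamma(s),\gamma(t))=|s-t|$. The functions $b_\pm=\lim_{t\to\infty}(\varrho(\cdot,\gamma(\pm t))-t)$ are constant on the leaves. Their sum is non-negative and vanishes on $\gamma$.

From each point $p$ there is a horizontal ray $c$ realizing $\varrho$, along which $b_+$ decreases at unit speed. Then $b_+\le b_+(p)+\varrho(\cdot,c(t))-t$. Along $c$ the local leaf spaces glue to a Ricci-flat manifold, in which $c$ has no conjugate points. The lengths of the nearby geodesics ending at $c(t)$ define a smooth function near $p$. It bounds $\varrho(\cdot,c(t))$ from above with equality at $p$, and its Laplacian at $p$ is at most $4n/t$.

So $b_+$, and likewise $b_-$, is superharmonic in the barrier sense on the local leaf spaces. By the maximum principle $b_++b_-=0$, and $b_+$ is harmonic with gradient of length one. By the Bochner formula this gradient is parallel, which contradicts Lemma~\ref{curv}. Therefore $\varrho$ is bounded, and some compact set $Q\subset\tilde M$ meets every leaf.

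By Molino's theorem \cite[Ch.~5]{Mo}, the closures of the leaves in $M$ are the orbits of a locally constant sheaf of transverse Killing fields. On $\tilde M$ its sections are global. If $Y$ is one of them, $|Y|^2$ is constant on the leaves, so it attains its maximum on $Q$. Its transverse Laplacian is $2|DY|^2$, since the leaf spaces are Ricci-flat. By the maximum principle $Y$ is parallel, hence zero. So the leaves in $M$ are closed.

The preimage of a leaf is then a closed submanifold of $\tilde M$ all of whose components meet $Q$. Hence it has finitely many components, which is the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Proposition~\ref{model} shows that c) implies b). Under b) the holonomy is amenable, and the real determinant is trivial on a subgroup of finite index. As the determinant is positive, it is trivial on $Hol(\nabla)$. By \cite{IP}, this gives a).

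Assume a), and let $G$ be the identity component of the Zariski closure of $Hol(\nabla)$. After passing to a finite cover, $Hol(\nabla)\subset G$. Choose a maximal $G$-invariant flag of quaternionic subspaces. Each quotient is completely reducible over $\mathbb R$, since its socle is quaternionic. So the Lie algebra of $G$ acts on it as the sum of a compact semisimple algebra and a centre consisting of semisimple operators. The eigenspaces of the real hyperbolic part of a central element are invariant and quaternionic, so this part is a scalar. Hence $G$ acts conformally for some hyperhermitian inner product. Refining the flag if necessary, we can apply all the results above.

Let $N$ be the simply connected group with Lie algebra $\fn$. A leaf of $\cV$ is compact and has a flat metric connection with parallel torsion. So it is the quotient of $N$ by a discrete cocompact subgroup of $N\rtimes K_0$, where $K_0$ is a compact group of automorphisms, and its holonomy is the projection of this subgroup to $K_0$. By Auslander's theorem \cite{Au}, this projection is finite. By Lemma~\ref{leaves}, the flat bundle $\cV$ then has finite holonomy on $M$.

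By the same lemma, the leaf space $B$ is a compact hyperK\"ahler orbifold with finite orbifold fundamental group. Passing to a further finite cover, we may assume that $B$ is simply connected and that $\cV$ has a global parallel frame. Then $N$ acts locally freely on $M$ from the right, and its orbits are the leaves. Since $\tau(\cH,\cV)=0$, it preserves $\cH$ with its metric and its hypercomplex structure.

The stabilizers are lattices in $N$, so they meet the centre $C$ in lattices, and the orbits of $C$ are compact. The group $C$ acts isometrically because $\tau(\fc,\cdot)=0$. Its closure in the isometry group is a torus with the same orbits, hence of the same dimension. So $C$ acts through a torus $\bT$.

The distribution $\cH\oplus\fc$ is $N$-invariant, and it is integrable by Lemma~\ref{tors}. Let $P$ be its leaf through a point $p$ lying over a regular point of $B$. Then $P$ is complete, and $P/\bT\to B$ is a local isometry of complete orbifolds. So it is a covering, and therefore an isomorphism. Thus $P$ is a compact principal $\bT$-orbibundle over $B$. The distribution $\cH$ is a connection on it with invariant curvature $\tau|_{\cH\times\cH}$.

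Let $\Gamma\subset N$ be the stabilizer of $p$. An element of $\Gamma$ preserves $P$ and acts on it isometrically. It fixes $p$ and acts trivially on $T_pP$, so it fixes $P$ pointwise. In particular $\Gamma\cap C$ acts trivially on the open set $P\cdot N$, and so $\bT=C/(C\cap\Gamma)$. We obtain a well-defined map
$$\big(P\times(\Gamma\backslash N)\big)/\bT\longrightarrow M,\qquad [q,\Gamma x]\longmapsto q\cdot x .$$
It maps the horizontal distribution of the twist isomorphically onto $\cH$ and $\fn$ onto $\cV$, and it respects $I,J,K$. Being a local diffeomorphism of compact manifolds, it is a finite covering. This proves c) and completes the proof of Theorem~\ref{main}. \qed

\section{Geodesics and the fundamental group}

\begin{cor}\label{top}
Let $M$ be a compact connected HKT manifold with exact Lee form and amenable Obata holonomy. Then:
\begin{itemize}
\item[a)] The Obata connection is geodesically complete.
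\item[b)] The group $\pi_1(M)$ is virtually nilpotent.
\item[c)] If $M$ is aspherical, or if $\nabla$ is flat, then $M$ is finitely covered by a nilmanifold with an abelian hypercomplex structure.
\item[d)] If $\pi_1(M)$ is finite, then $M$ is finitely covered by a principal torus orbibundle with an instanton connection over a hyperK\"ahler orbifold.
\end{itemize}
\end{cor}
\begin{proof}
We may assume that $M$ is a twist. Along a $\nabla$-geodesic we have $D_{\dot\gamma}\dot\gamma=-A_{\dot\gamma}\dot\gamma$. By \eqref{tri}, the $L_k$-component of the right side depends only on the components of $\dot\gamma$ in $L_{<k}$. So the speed grows at most polynomially, which proves a).

Since $B$ is simply connected, $\pi_1(M)$ is a quotient of $\Gamma$. This proves b). If $M$ is aspherical, this quotient has Hirsch length $4n$, so $\dim N=4n$. If $\nabla$ is flat, then $B$ is flat, compact and simply connected. In both cases $B$ is a point, which proves c).

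Finally, $M$ fibres over the nilmanifold $\Gamma\backslash N/C$ with connected fibre $P$. If $\pi_1(M)$ is finite, then $N=C$ and $M=P$.
\end{proof}

By Corollary~\ref{tits}, part c) applies to every compact Obata-flat HKT manifold with exact Lee form whose fundamental group has no non-abelian free subgroup.

\begin{rmrk}
Neither the exactness of the Lee form nor the HKT condition can be omitted. The Hopf manifold $(\mathbb H^n\setminus\{0\})/\langle 2\rangle$ is HKT with cyclic holonomy, and it violates Theorem~\ref{main} b).

For the HKT condition, let $\mathbb Z^4$ act on $\mathbb H\times(\mathbb R^2\otimes\mathbb H)/(\mathbb Z^2\otimes\mathbb Z^4)$ by translations of the first factor. Let one generator also act on the second factor by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The quotient is a compact hypercomplex manifold with cyclic holonomy in $SL(3,\mathbb H)$. The generator has an eigenvalue greater than one, so b) and c) of Theorem~\ref{main} fail.
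\end{rmrk}

\section{HyperK\"ahler HKT manifolds}

The decomposition also gives a topological condition for the existence of a hyperK\"ahler metric.

\begin{cor}
Let $M$ be a compact connected HKT manifold with exact Lee form and amenable Obata holonomy. If the Euler number or some Pontryagin number of $M$ is not zero, then the hypercomplex structure admits a hyperK\"ahler metric.
\end{cor}
\begin{proof}
If $N$ is non-trivial, the torus $\bT$ is non-trivial and acts freely on the twist. Then all these numbers vanish for the twist, and hence for $M$. So $N$ is trivial, and a finite cover of $M$ is hyperK\"ahler. Thus $Hol(\nabla)$ is relatively compact. It therefore preserves a hyperhermitian inner product, and the corresponding $\nabla$-parallel metric is hyperK\"ahler.
\end{proof}

\end{document}
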